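\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bnull}{\mathbf{0}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CXab}{\mathcal{C}_{\BX}(\ba,\bb)}

\title{On paths in high level Gaussian excursion sets:\\
an elementary proof of the capacity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
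Adler, Moldavskaya and Samorodnitsky showed that the probability that
two points are joined by a path in a high excursion set of a continuous
Gaussian field is governed, on the logarithmic scale, by the least
capacity of a path between them. Their proof rests on the large
deviation principle for Gaussian measures on Banach spaces and on
infinite-dimensional Lagrange duality. We give a short, self-contained
proof that uses neither. The main step is a union bound over finitely
many normal random variables. One argument covers compact parameter
sets and stationary fields on $\bbr^d$, and shows that stationarity is
not needed.

\medskip\noindent
\emph{AMS subject classifications.} Primary 60G15, 60F10; secondary
60G60, 60G70.

\noindent
\emph{Key words.} Gaussian random field, excursion set, large
deviations, capacity, measure of minimal energy.
\end{abstract}

\section{Introduction}\label{sec:intro}

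Consider a centered Gaussian random field $\BX=(X(\bt),\bt\in T)$ with
continuous sample functions, indexed by a closed set $T\subset\bbr^d$,
together with its excursion sets $A_u=\{\bt\in T: X(\bt)>u\}$. For
$\ba,\bb\in T$, let $\cP(\ba,\bb)$ be the set of continuous maps
$\xi:[0,1]\to T$ with $\xi(0)=\ba$ and $\xi(1)=\bb$. We assume that this
set is not empty, and we use the letter $\xi$ for the image of a path as
well. The two points lie in one path component of $A_u$ with probability
\[
\Psi_{\ba,\bb}(u)
=P\bigl(\exists\,\xi\in\cP(\ba,\bb): X(\bt)>u
\text{ for all }\bt\in\xi\bigr).
\]
The main result of Adler, Moldavskaya and Samorodnitsky
\cite[Theorems 3.1 and 3.2]{AMS} is that $-2u^{-2}\log\Psi_{\ba,\bb}(u)$
converges, as $u\to\infty$, to the infimum of the capacities of the paths
in $\cP(\ba,\bb)$. It holds for every compact $T$, and for stationary
fields on $\bbr^d$ whose covariance is asymptotically nonpositive.

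The proof in \cite{AMS} applies the Gaussian large deviation principle
of \cite{DS} to an open set of functions, and then shows that closing
this set does not lower the infimum of the rate function. On $\bbr^d$
this is done in a weighted Banach space. The Lagrange duality theorem of
\cite{Lue} turns the rate into a capacity, with a separate argument when
the primal problem is infeasible. The later work \cite{AS} relies on the
same two tools. For a \emph{single} compact set, and so for a fixed path,
short proofs are available: Hashorva and Novikov \cite[Section 3.1]{HN}
use regression, and Feldheim, Feldheim and Muirhead
\cite[Lemma 3.1]{FFM} use an entropic bound. These give the right lower
bound on $\Psi_{\ba,\bb}$. The upper bound, however, concerns a union
over uncountably many paths, which may wander arbitrarily far, and we
know of no earlier proof of it that avoids the large deviation principle.

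Our proof goes as follows. If the field exceeds $u$ on a set, then so
does its average against any probability measure on that set, and this
average is a single normal variable. Every path carries such a measure
which has nearly the right variance bound and lives in a fixed ball. Cut
the ball into small cells. Sets that meet the same cells can share one
measure, at the price of the oscillation of the field over a cell. Only
finitely many normal variables remain.

Section \ref{sec:prelim} sets up the notation and proves two classical
lemmas, each in a few lines. Section \ref{sec:LD} contains the result and
its proof, which quote no theorem on large deviations, concentration of
measure or convex duality. Section \ref{sec:remarks} describes the
sources of the method and two variants.

\section{Some preliminary facts}\label{sec:prelim}

Write $R_\BX(\bs,\bt)=E[X(\bs)X(\bt)]$, and let $\cL$ be the closed linear
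span in $L^2(P)$ of the variables $X(\bt)$. For $H\in\cL$ put
$w_H(\bt)=E[X(\bt)H]$. Jointly Gaussian variables that converge almost
surely also converge in $L^2$, so $\bt\mapsto X(\bt)$ is continuous in
$L^2$, and $R_\BX$ and $w_H$ are continuous. The event defining
$\Psi_{\ba,\bb}(u)$ is measurable, since it corresponds to a set of
continuous functions that is open for locally uniform convergence.

For a probability measure $\mu$ with compact support in $T$, let
$X(\mu)=\int X(\bt)\,\mu(d\bt)$. The Riemann sums of this integral
converge both almost surely and in $L^2$. Hence $X(\mu)$ is a centered
normal variable in $\cL$, with
\begin{equation}\label{e:average}
E[X(\mu)H]=\int w_H\,d\mu,\qquad
E[X(\mu)^2]=\cE(\mu):=\iint R_\BX(\bs,\bt)\,\mu(d\bs)\,\mu(d\bt).
\end{equation}
We call $\cE(\mu)$ the \emph{energy} of $\mu$.

Let $M_1^+(\xi)$ consist of the images under a path $\xi$ of the
probability measures on $[0,1]$. This set is convex and weakly compact,
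and $\cE$ is weakly continuous on it, so $\cE$ has a minimizer
$\mu_\xi\in M_1^+(\xi)$. Set
\[
Y_\xi=X(\mu_\xi),\qquad \sigma_\xi=\cE(\mu_\xi)^{1/2},\qquad
\sigma=\sup_{\xi\in\cP(\ba,\bb)}\sigma_\xi .
\]
The \emph{capacity} of $\xi$ is $\sigma_\xi^{-2}$. Written out in full,
\begin{equation}\label{e:sigma}
\sigma^2=\sup_{\xi\in\cP(\ba,\bb)}\ \min_{\mu}
\int_0^1\!\!\int_0^1 R_\BX\bigl(\xi(v),\xi(v')\bigr)\,\mu(dv)\,\mu(dv'),
\end{equation}
where $\mu$ runs over the probability measures on $[0,1]$. Note that
$\sigma^2\le R_\BX(\ba,\ba)<\infty$.

The first lemma is the usual first order condition for minimal energy;
compare \cite[Theorem 2.4]{Fug} and \cite[Theorem 4.3]{AMS}.

\begin{lemma}\label{l:potential}
For every path $\xi$ and every $\bt\in\xi$, we have
$E[X(\bt)Y_\xi]\ge\sigma_\xi^2$.
\end{lemma}

\begin{proof}
For $0\le\vep\le1$, the measure $(1-\vep)\mu_\xi+\vep\delta_\bt$ lies in
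$M_1^+(\xi)$. Its energy $E[(Y_\xi+\vep(X(\bt)-Y_\xi))^2]$ is therefore
smallest at $\vep=0$. So the derivative at that point,
$2(E[X(\bt)Y_\xi]-\sigma_\xi^2)$, is nonnegative.
\end{proof}

The second lemma and its proof are due to Fernique \cite{Fer}.

\begin{lemma}\label{l:fernique}
Let $B\subset T$ be compact, let $q$ be a continuous seminorm on $C(B)$,
and suppose that $P(q(\BX)>\eta)\le1/4$ for some $\eta>0$. Then
\[
P\bigl(q(\BX)>4\eta r\bigr)\le e^{-r^2/2},\qquad r\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\BX'$ be an independent copy of $\BX$. Then $(\BX+\BX')/\sqrt2$ and
$(\BX-\BX')/\sqrt2$ are also independent copies of $\BX$. If
$q(\BX)>\sqrt2\,x+\eta$ and $q(\BX')\le\eta$, then both have seminorm
greater than $x$. Thus $g(x)=\frac43P(q(\BX)>x)$ satisfies
\[
g(\sqrt2\,x+\eta)\le g(x)^2,\qquad g(\eta)\le1/3 .
\]
By induction, $g(x_k)\le3^{-2^k}$ for $k\ge0$, where
$x_k=\eta(1+\sqrt2+\dots+2^{k/2})\le4\eta\,2^{k/2}$. Now choose $k$ with
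$2^k\le r^2<2^{k+1}$.
\end{proof}

\section{The large deviations result}\label{sec:LD}

We work under the following assumption:
\begin{equation}\label{e:assume}
\begin{gathered}
V:=\sup_{\bt\in T}R_\BX(\bt,\bt)<\infty,
\text{ and for every $\vep>0$ there is $\rho>0$ such that}\\
R_\BX(\bs,\bt)\le\vep
\text{ for all $\bs,\bt\in T$ with $\|\bs-\bt\|\ge\rho$.}
\end{gathered}
\end{equation}
It holds in both of the settings of \cite{AMS}, namely when
\begin{itemize}
\item[(i)] $T$ is compact (take $\rho$ larger than the diameter of $T$);
\item[(ii)] $T=\bbr^d$, the field is stationary, and
$\limsup_{\|\bt\|\to\infty}R_\BX(\bnull,\bt)\le0$.
\end{itemize}
No nondegeneracy is assumed. We use the conventions
$1/0=\inf\varnothing=\infty$ and $\log0=-\infty$.

\begin{theorem}\label{t:main}
Under \eqref{e:assume}, and with $\sigma^2$ as in \eqref{e:sigma},
\[
\lim_{u\to\infty}\frac1{u^2}\log\Psi_{\ba,\bb}(u)=-\frac1{2\sigma^2}.
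\]
\end{theorem}

\begin{proof}
\emph{The lower bound.} This is the regression argument of \cite{HN}. We
may assume that $\sigma>0$. Fix a path $\xi$ with $\sigma_\xi>0$ and write
\[
X(\bt)=w(\bt)Y_\xi+Z(\bt),\qquad w(\bt)=\sigma_\xi^{-2}E[X(\bt)Y_\xi].
\]
The continuous Gaussian field $Z$ is uncorrelated with $Y_\xi$, hence
independent of it, and $w\ge1$ on $\xi$ by Lemma \ref{l:potential}.
Choose $m>0$ with $P(\min_\xi Z\ge-m)\ge1/2$. For $u>0$,
\[
\Psi_{\ba,\bb}(u)\ge P\Bigl(Y_\xi>u+m,\ \min_\xi Z\ge-m\Bigr)
\ge\tfrac12P(Y_\xi>u+m).
\]
Therefore $\liminf u^{-2}\log\Psi_{\ba,\bb}(u)\ge-1/(2\sigma_\xi^2)$, and
we take the supremum over $\xi$.

\medskip
\emph{The upper bound.} Fix $\tau>\sigma$ and $\eta>0$. Take $\rho$ from
\eqref{e:assume} with $\vep=\tau^2/2$, take an integer $n\ge1$ with
$V/n\le\tau^2/2$, and let
\[
B=\{\bt\in T:\|\bt-\ba\|\le n\rho\}.
\]
Call a compact subset of $B$ \emph{good} if it carries a probability
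measure of energy at most $\tau^2$.

Every path $\xi\in\cP(\ba,\bb)$ contains a good set. Indeed, if $\xi$
stays in $B$, then it is itself good, because $\sigma_\xi\le\sigma$. If
it leaves $B$, then it contains points $\bt_1,\dots,\bt_n$ with
$\|\bt_j-\ba\|=j\rho$. These lie in $B$ and are at least $\rho$ apart, so
the uniform measure on them has energy at most $V/n+\tau^2/2\le\tau^2$.

Since $\BX$ is uniformly continuous on the compact set $B$, we can choose
$\delta>0$ so that the oscillation
\[
q(\BX)=\sup\bigl\{|X(\bs)-X(\bt)|:\bs,\bt\in B,\ \|\bs-\bt\|\le\delta\bigr\}
\]
satisfies $P(q(\BX)>\eta)\le1/4$. Partition $B$ into finitely many cells
of diameter at most $\delta$, and declare two good sets equivalent if
they meet exactly the same cells. There are finitely many equivalence
classes. Choose representatives $K_1,\dots,K_N$, and on each $K_j$ a
probability measure $\nu_j$ with $\cE(\nu_j)\le\tau^2$. These choices are
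deterministic and do not depend on $u$.

Suppose that $X>u$ on some path in $\cP(\ba,\bb)$. Then $X>u$ on a good
set $K$, which is equivalent to some $K_j$. Each point of $K_j$ shares a
cell with a point of $K$. Hence $X>u-q(\BX)$ on $K_j$, and so
\[
X(\nu_j)+q(\BX)>u .
\]
Write $u=(\tau+4\eta)r$. Each $X(\nu_j)$ is centered normal with variance
at most $\tau^2$, so for $r\ge1$ the normal tail bound and Lemma
\ref{l:fernique} give
\[
\Psi_{\ba,\bb}(u)\le\sum_{j=1}^NP\bigl(X(\nu_j)>\tau r\bigr)
+P\bigl(q(\BX)>4\eta r\bigr)\le(N+1)\,e^{-r^2/2}.
\]
Consequently
\[
\limsup_{u\to\infty}\frac1{u^2}\log\Psi_{\ba,\bb}(u)
\le-\frac1{2(\tau+4\eta)^2}.
\]
Letting $\tau\downarrow\sigma$ and $\eta\downarrow0$ completes the proof,
also when $\sigma=0$.
\end{proof}

In \cite{AMS} the exponent is also given as the value of a minimum norm
problem, namely
\[
\CXab=\inf\bigl\{E[H^2]: H\in\cL,\ w_H>1
\text{ on some }\xi\in\cP(\ba,\bb)\bigr\}.
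\]
For a stationary field on $\bbr^d$ that problem is stated in terms of the
spectral measure $F_\BX$, for which
$R_\BX(\bs,\bt)=\int e^{i(\bt-\bs,\bx)}F_\BX(d\bx)$. Let $\cL_F$ be the
space of $h\in L^2(F_\BX)$ with $h(-\bx)=\bar h(\bx)$, and put
$Sh(\bt)=\int e^{i(\bt,\bx)}\bar h(\bx)\,F_\BX(d\bx)$. Both forms of the
exponent follow from Lemma \ref{l:potential} and the Cauchy--Schwarz
inequality.

\begin{theorem}\label{t:dual}
\textup{(i)} We have $\CXab=\sigma^{-2}$.

\textup{(ii)} If $\BX$ is stationary on $\bbr^d$, then also
\[
\inf\Bigl\{\int|h|^2\,dF_\BX: h\in\cL_F,\ Sh>1
\text{ on some }\xi\in\cP(\ba,\bb)\Bigr\}=\sigma^{-2}.
\]
\end{theorem}

\begin{proof}
If $w_H>1$ on $\xi$, then by \eqref{e:average}
\[
1<\int w_H\,d\mu_\xi=E[Y_\xi H]\le\sigma\,(E[H^2])^{1/2}.
\]
Thus $\CXab\ge\sigma^{-2}$; in particular, no such $H$ exists when
$\sigma=0$. Conversely, let $\sigma_\xi>0$ and $c>1$. The variable
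$H=c\,\sigma_\xi^{-2}Y_\xi$ has $w_H\ge c$ on $\xi$ by Lemma
\ref{l:potential}, and $E[H^2]=c^2\sigma_\xi^{-2}$. Taking the infimum
over $c$ and $\xi$ proves (i).

For (ii), let $h_\xi(\bx)=\int e^{i(\bt,\bx)}\mu_\xi(d\bt)$, an element of
$\cL_F$. By Fubini's theorem,
\[
\int Sh\,d\mu_\xi=\int h_\xi\bar h\,dF_\BX,\qquad
Sh_\xi(\bt)=E[X(\bt)Y_\xi],\qquad
\int|h_\xi|^2\,dF_\BX=\sigma_\xi^2 .
\]
So the argument for (i) applies with $h$, $Sh$ and $h_\xi$ in place of
$H$, $w_H$ and $Y_\xi$.
\end{proof}

Theorems \ref{t:main} and \ref{t:dual} together contain both parts of
Theorem 3.1 and both parts of Theorem 3.2 of \cite{AMS}.

\section{Sources and variants of the argument}\label{sec:remarks}

\begin{remark}
Each ingredient of the proof has a precedent, and what we add is the way
they are combined to treat all paths at once. The average over $n$ well
separated points comes from \cite{AMS}. There it shows that a function in
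the reproducing kernel Hilbert space cannot exceed $1$ along paths from
the origin of arbitrarily large range; we apply it to the field itself.
The regression on $Y_\xi$ appears in \cite{CS}, as well as in \cite{HN}.
D\k{e}bicki, Kosi\'nski, Mandjes and Rolski \cite{DKMR} bound the minimum
of finitely many Gaussian processes by an optimally weighted sum.
Splitting a process into a finite-dimensional part and a small remainder
is a classical route to the tail of a Gaussian supremum; see \cite{MaSh}.
Finally, coarse graining combined with capacity bounds is a standard
method in level set percolation, where the level is fixed and the domain
grows; see Sznitman \cite{Szn} and Muirhead and Severo \cite{MuSe}.
\end{remark}

\begin{remark}
All that we used about $\cP(\ba,\bb)$ is that it is a nonempty family of
paths starting at $\ba$. Both theorems therefore hold for any such
family, for example the paths from $\ba$ to a given set. A family with
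one member gives \cite[Theorem 4.1(i)]{AMS}.
\end{remark}

\begin{remark}
A reader willing to quote the Borell--TIS inequality can drop the cells
and Lemma \ref{l:fernique}, in the manner of \cite{DKMR}. That inequality
\cite[Theorem 2.1.1]{AT} concerns the supremum $M$ of a countable, almost
surely bounded, centered Gaussian family with variances at most $\tau^2$.
It states that $EM<\infty$ and $P(M>EM+x)\le e^{-x^2/(2\tau^2)}$ for
$x>0$. Take $M=\sup_\nu X(\nu)$ over the probability measures $\nu$ on $B$
with $\cE(\nu)\le\tau^2$; a countable weakly dense subset gives the same
supremum. Then $M\le\max_BX$, and since every path contains a good set,
\[
\Psi_{\ba,\bb}(u)\le P(M>u)
\le\exp\Bigl(-\frac{(u-E\max_BX)^2}{2\tau^2}\Bigr),
\qquad u>E\max_BX .
\]
When $T$ is compact and $\sigma>0$, this holds with $B=T$ and
$\tau=\sigma$.
\end{remark}

\end{document}
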